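\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\QN}{\mathbb{Q}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\RA}{\mathscr{A}}
\newcommand{\DC}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Bl}{\mathrm{Bl}}
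\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\tB}{\widetilde{B}}
\numberwithin{equation}{section}

\begin{document}

\title{Infinitely many phantoms on special rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma, Xiong and Yang found an infinite sequence of pairwise non-equivalent phantom categories on the blow-up of the plane at ten very general points. We replace genericity by explicit geometric conditions. The whole sequence occurs on every rational surface containing a non-anticanonical integral curve of arithmetic genus one with non-torsion normal bundle of degree zero. It occurs for all ten-point configurations in a single non-empty Zariski open set. For an arbitrary set of sufficiently many distinct points of the plane, it occurs if and only if no sextic is singular at all of them. The proofs rest on a criterion for the Cremona orbit of ten points to be Zariski dense.
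\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=====================================================================
\section{Introduction}

A {\it phantom} on a smooth complex projective variety $X$ is a non-zero admissible subcategory of $\DC(X)$ whose Grothendieck group and Hochschild homology are zero. The earliest examples, due to Gorchinskiy--Orlov \cite{GO13} and B\"ohning--Graf von Bothmer--Katzarkov--Sosna \cite{BGKS15}, came from surfaces of general type. Krah \cite{Kra24} discovered one on the blow-up of $\PB^{2}$ at ten general points. Others were then found for eleven general points \cite{KKL+26,MXY25}, on a general nine-point blow-up of the Hirzebruch surface $\mathbf{F}_{2}$ \cite{KKL+26}, and, by He--Liu--Sheng--Zhou \cite{HLSZ26}, on a general blow-up of $\mathbf{F}_{n}$ at $n+6$ points for $n\geq 3$. The position of the points matters. Following work of Pirozhkov \cite{Pir23} and Borisov--Kemboi \cite{BK25}, it was shown in \cite{MXY25} that a smooth anticanonical curve rules out phantoms.

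Our starting point is a theorem of Ma--Xiong--Yang \cite{MXY26}. Let $\Conf\subset(\PB^{2})^{10}$ be the space of ten distinct ordered points, and let $X_{u}$ be the blow-up of $u\in\Conf$. For each $a\geq0$ they write down a sequence $\mathbb{A}_{a}$ of thirteen line bundles. For $u$ in a non-empty Zariski open set $U_{a}$, it is exceptional and its orthogonal complement is a phantom, whose Hochschild cohomology determines $a$ (see Theorem \ref{MXY}). The set $U_{a}$ is not explicit and depends on $a$. Thus infinitely many phantoms are obtained for $u\in\bigcap_{a}U_{a}$, that is, for very general points. Whether a special configuration can have infinitely many phantoms is \cite[Question C]{MXY26}.

We show that the construction survives on very special surfaces, provided that the map to the plane is allowed to change with $a$. Borrowing a word from the title of \cite{MXY26}, we say that a rational surface $X$ {\it has all echoes} if for every $a\geq0$ there is a birational morphism $X\to X_{u}$ with $u\in U_{a}$. By Lemma \ref{echo-lemma}, such a surface has infinitely many pairwise non-equivalent universal phantoms, each orthogonal to an exceptional collection of line bundles of maximal length.

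Our first result gives an explicit sufficient condition.

\begin{thm}\label{mainthm}
Let $X$ be a smooth projective rational surface containing an integral curve $C$ of arithmetic genus one such that $C^{2}=0$ and $\CO_{C}(C)$ is not torsion. If $C$ is not anticanonical, then $X$ has all echoes. In particular, $\DC(X)$ contains infinitely many pairwise non-equivalent universal phantoms.
\end{thm}

In plane terms, take nine smooth points $p_{1},\dots,p_{9}$ of an integral cubic $C$ such that $\CO_{C}(3)(-\sum p_{i})$ is not torsion. Then {\it every} tenth point off $C$ works. The points may be infinitely near, and may satisfy any number of incidence relations. For example, the ten points
$$
(t,t^{3})\quad(t=-3,-2,\dots,5)\qquad\text{and}\qquad(2,2),
$$
four of which are collinear, give infinitely many phantoms. This answers \cite[Question C]{MXY26}. For smooth $C$ the assumption that $C$ is not anticanonical is necessary, since otherwise $X$ has no phantom at all \cite{MXY25}.

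Second, ``very general'' can be replaced by ``general''.

\begin{thm}\label{open-thm}
There is a non-empty Zariski open set $\CU\subset\Conf$ such that $X_{u}$ has all echoes for every $u\in\CU$.
\end{thm}

Third, once the number of points is large, we find the exact condition, with no assumption on their position.

\begin{thm}\label{large-thm}
There is an integer $N$ with the following property. Let $Z\subset\PB^{2}$ be any finite set of at least $N$ distinct points, and let $X=\Bl_{Z}\PB^{2}$. Then the following are equivalent:
\begin{enumerate}
\item[(1)] $X$ has all echoes;
\item[(2)] $|-mK_{X}|=\emptyset$ for all $m>0$;
\item[(3)] no sextic is singular at every point of $Z$;
\item[(4)] $Z$ does not lie on a cubic, and is not the union of a collinear set and the six vertices of a complete quadrilateral.
\end{enumerate}
In particular, these conditions imply that $\DC(X)$ contains infinitely many pairwise non-equivalent universal phantoms.
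\end{thm}

Our proof gives no value for $N$. One cannot take $N=10$ (Example \ref{nonic}), and we do not know whether (1) and (2) are equivalent for every finite set.

All three theorems come from a statement about Cremona transformations. For a rational surface $X$ with $K_{X}^{2}=-1$, put
$$
\Omega(X):=\{u\in\Conf\mid X_{u}\cong X\}.
$$
We call $X$ {\it Cremona dense} if $\Omega(X)$ is Zariski dense in $\Conf$. In this case $\Omega(X)$ meets every $U_{a}$, so $X$ and all of its blow-ups have all echoes.

\begin{thm}\label{dense-thm}
A rational surface $X$ with $K_{X}^{2}=-1$ is Cremona dense if and only if it contains an integral curve $C$ of arithmetic genus one such that $C^{2}=0$ and $\CO_{C}(C)$ is not torsion. Moreover,
$$
\CU:=\{u\in\Conf\mid X_{u}\text{ is Cremona dense}\}
$$
is non-empty and Zariski open.
\end{thm}

The action of Cremona transformations on point sets goes back to Coble; see \cite{DO88}. Hirschowitz \cite{Hir88} studied it for generic configurations, and Cantat--Dolgachev \cite{CD12} studied its finite orbits.

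\subsection*{Strategy of the proof}
Fix a cubic $C$ and a non-torsion normal bundle $q$. The nine-point blow-ups with these invariants form a family $\CY\to B$ over an eight-dimensional base. The affine Weyl group of type $E_{8}$ acts on this family, with dense orbits on $B$. This is the setting of Looijenga \cite{Loo81} and of Sakai's discrete Painlev\'e equations \cite{Sak01}. We study the closure of the orbit of the tenth point in $\CY$. The main difficulty is that it could be a multisection, that is, an algebraic solution of these equations. To handle this case we use a divisorial form of the bilinear relations between $\tau$-functions (compare \cite{KMNOY}), keeping track of the contribution of $(-2)$-curves. We then pass to a second genus one curve on the same surface in order to vary $(C,q)$.

Openness is deduced from the relative Manin--Mumford theorem \cite{GH23,Kuh21}, which is not needed for Theorem \ref{mainthm}. In turn, openness lets us replace a large finite set by a set containing a whole curve, and this leads to Theorem \ref{large-thm}. The exceptional collections themselves, and the computation of their Hochschild cohomology, are those of \cite{MXY26}.

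\subsection*{Organization}
Section \ref{prelim} collects the quoted results and some elementary reductions. Section \ref{family} describes the family $\CY\to B$, and Section \ref{multisections} analyzes its invariant multisections. Theorems \ref{mainthm}, \ref{open-thm} and \ref{dense-thm} are proved in Section \ref{proofs}. Section \ref{applications} contains the proof of Theorem \ref{large-thm} and examples. Section \ref{final} discusses what remains open.

\subsection*{Notation and conventions}
The ground field is $\CN$, and surfaces are smooth and projective. A $(-n)$-curve is a smooth rational curve of square $-n$. {\it General} means outside a proper closed subset, and {\it very general} means outside countably many such subsets. A {\it complete quadrilateral} consists of four lines, no three of them concurrent. Equivalences of admissible subcategories are understood at the level of their natural DG enhancements, so they preserve Hochschild cohomology.

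%=====================================================================
\section{Preliminaries}\label{prelim}

\subsection{The phantoms of Ma--Xiong--Yang}
Let $H,E_{1},\dots,E_{10}$ be the usual basis of $\Pic(X_{u})$, and let $K$ be the canonical class. Krah's involution is $\iota(D)=-D-2(D\cdot K)K$. Put $L_{a}:=(a+1)H-aE_{1}-E_{2}$, and let $\mathbb{A}_{a}$ be the sequence of line bundles obtained by applying $\iota$ to
$$
0,\quad H-E_{1}-E_{2},\quad E_{3},\ \dots,\ E_{10},\quad H-E_{1},\quad L_{a},\quad L_{a+1}.
$$
Recall that a phantom $\RA$ is {\it universal} if $\RA\boxtimes\DC(M)$ is a phantom for every smooth projective $M$.

\begin{thm}[{\cite[Theorem 1.1 and Proposition 5.5]{MXY26}}]\label{MXY}
For every $a\geq0$ there is a non-empty Zariski open set $U_{a}\subset\Conf$ with the following property. For $u\in U_{a}$, the sequence $\mathbb{A}_{a}$ is an exceptional collection on $X_{u}$, its right orthogonal complement $\RA_{u}^{(a)}$ is a universal phantom, and
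$$
\dim\HH^{3}(\RA_{u}^{(a)})=88a^{2}+220a+206.
$$
\end{thm}

We fix such sets $U_{a}$. Our results hold for any choice of them.

\begin{lem}\label{echo-lemma}
Suppose that $X$ has all echoes. Then for every $a\geq0$ it has an exceptional collection of line bundles of maximal length whose right orthogonal complement is a universal phantom with $\dim\HH^{3}=88a^{2}+220a+206$. These phantoms are pairwise non-equivalent.
\end{lem}

\begin{proof}
Let $M_{1},\dots,M_{l}$ be an exceptional collection of line bundles on a surface, and blow up a point, with exceptional curve $E$. By Orlov's formula \cite{Orl93} and one mutation, $M_{1},M_{1}(E),M_{2},\dots,M_{l}$ is an exceptional collection on the blow-up, and its orthogonal complement is equivalent to the original one. Apply this repeatedly to $\mathbb{A}_{a}$ along $X\to X_{u}$. The last assertion holds because the dimension is strictly increasing in $a$.
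\end{proof}

\begin{lem}\label{necessary}
Suppose that $|-mK_{X}|\neq\emptyset$ and $1\leq m\leq4a+4$. Then for every birational morphism $X\to X_{u}$, the sequence $\mathbb{A}_{a}$ on $X_{u}$ is not exceptional.
\end{lem}

\begin{proof}
By push-forward, $-mK$ is effective on $X_{u}$. We have $L_{a}^{2}=2a$ and $K\cdot L_{a}=-2a-2$. For $j:=4a+4-m\geq0$, Riemann--Roch gives
$$
\chi(L_{a}-jK)=\tfrac12(j+1)(4a+4-j)>0.
$$
This class has positive degree, so its $H^{2}$ vanishes and it is effective. Hence $-\iota(L_{a})=(L_{a}-jK)-mK$ is effective, and $\Hom(\CO(\iota L_{a}),\CO)\neq0$.
\end{proof}

\subsection{Specialization}
For rational surfaces with $K^{2}=-1$, write $X\rightsquigarrow X'$ if $\Omega(X')$ is contained in the Zariski closure of $\Omega(X)$. This relation is transitive. If $X\rightsquigarrow X'$ and $X'$ is Cremona dense, then so is $X$.

\begin{lem}\label{deform}
Let $\mathcal{X}\to T$ be obtained from a Zariski locally trivial $\PB^{2}$-bundle over a smooth variety by blowing up ten sections in succession.
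\begin{enumerate}
\item[(1)] If $U\subset\Conf$ is open, then so is $\{t\in T\mid\Omega(\mathcal{X}_{t})\cap U\neq\emptyset\}$.
\item[(2)] If $t_{0}$ lies in the closure of $\{t\mid\mathcal{X}_{t}\cong X\}$, then $X\rightsquigarrow\mathcal{X}_{t_{0}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\mathcal{X}_{t_{0}}\cong X_{u}$ with $u\in U$. The line bundles $\CO(H)$ and $\CO(E_{i})$ of $X_{u}$ extend to $\mathcal{X}$. They have no higher cohomology on $X_{u}$, so their sections extend over a Zariski neighborhood of $t_{0}$. After shrinking it, we obtain ten disjoint families of $(-1)$-curves and a morphism to $\PB^{2}$ which blows them down on each fiber. This gives a morphism from the neighborhood to $\Conf$ sending $t_{0}$ to $u$, and proves (1). For (2), apply (1) to the complement of the closure of $\Omega(X)$.
\end{proof}

\subsection{Curves of genus one}

\begin{defn}
Let $C$ be an integral projective curve of arithmetic genus one, and let $q\in\Pic^{0}(C)$ be non-torsion. A surface is {\it of type $(C,q)$} if it is isomorphic to $\Bl_{y}Y$, where $Y$ is a rational surface containing $C$ as an anticanonical curve with normal bundle $q$, and $y\in Y\setminus C$.
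\end{defn}

Such a surface has $K^{2}=-1$. It may have many types. Whenever we speak of a type $(C,q)$, the class $q$ is non-torsion.

\begin{lem}\label{contract}
Let $X$ be a rational surface containing an integral curve $C$ of arithmetic genus one with $C^{2}=0$ and $q:=\CO_{C}(C)$ non-torsion. If $C$ is not anticanonical, then $X$ has a birational morphism to a surface of type $(C,q)$.
\end{lem}

\begin{proof}
Since $H^{1}(K_{X})=0$, a trivializing section of $\omega_{C}$ lifts to a section of $K_{X}+C$. Its divisor $\Delta$ is disjoint from $C$. A non-zero effective divisor disjoint from $C$ cannot be numerically proportional to $C$, because $q$ is not torsion. By the Hodge index theorem it therefore has negative square. So if $\Delta\neq0$, then $K_{X}\cdot\Delta=\Delta^{2}<0$, and some component of $\Delta$ is a $(-1)$-curve. Contract it, and repeat until $\Delta=0$. The surface before the last contraction is of type $(C,q)$.
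\end{proof}

\begin{lem}\label{two-types}
For any types $(C,q)$ and $(C',q')$, there is a surface of both types.
\end{lem}

\begin{proof}
Embed $C$ and $C'$ as plane cubics meeting transversally in nine smooth points, and blow up eight of these. The strict transforms are anticanonical and meet only at the ninth point $b$. Both have normal bundle $\CO(b)$. Now blow up the smooth points $x\in C$ and $x'\in C'$ defined by $\CO_{C}(b-x)=q$ and $\CO_{C'}(b-x')=q'$. Neither is $b$, so $x\notin C'$ and $x'\notin C$.
\end{proof}

\subsection{Torsion points in families}
We use the following theorem of Gao--Habegger. We need it only for fibered products of elliptic curves, a case first treated by K\"uhne \cite{Kuh21}.

\begin{thm}[{\cite[Theorem 1.1]{GH23}}]\label{RMM}
Let $\mathcal{J}\to T$ be an abelian scheme of relative dimension $g$ over a smooth irreducible quasi-projective complex variety. Let $M\subset\mathcal{J}$ be an irreducible closed subvariety such that $\bigcup_{n\in\ZN}[n]M$ is Zariski dense in $\mathcal{J}$. If the torsion points of the fibers that lie on $M$ are Zariski dense in $M$, then $\dim M\geq g$.
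\end{thm}

%=====================================================================
\section{The family of nine-point blow-ups}\label{family}

The constructions of this section are standard; see \cite{DO88,Loo81,Sak01}. We spell out the properties that will be used. Fix a type $(C,q)$ and a smooth point $o\in C$. The group $J:=\Pic^{0}(C)$ is an elliptic curve, $\mathbb{G}_{m}$ or $\mathbb{G}_{a}$. It acts on $C$ by translations, transitively on the smooth locus.

\subsection{The parameter space}
Let $\Lambda$ be the lattice with orthogonal basis $h,e_{1},\dots,e_{9}$, where $h^{2}=1$ and $e_{i}^{2}=-1$. Put $c:=3h-\sum e_{i}$ and $Q:=c^{\perp}$. Then $Q/\ZN c$ is the negative definite unimodular lattice $E_{8}$. A {\it root} is an element of $Q$ of square $-2$. The Weyl group $W$ is generated by the reflections $s_{0},\dots,s_{8}$ in the roots
$$
\alpha_{0}=h-e_{1}-e_{2}-e_{3},\qquad\alpha_{i}=e_{i}-e_{i+1}\quad(1\leq i\leq8).
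$$
Its invariants in $\Lambda$ are the multiples of $c$. For $v\in Q$ it contains the {\it translation}
$$
t_{v}(x)=x+(x\cdot c)v-\big(x\cdot v+\tfrac12(x\cdot c)v^{2}\big)c.
$$
Translations act trivially on $Q/\ZN c$. They act transitively on
$$
\mathcal{E}:=\{e\in\Lambda\mid e^{2}=-1,\ e\cdot c=1\},
$$
because $t_{e'-e}(e)=e'$.

Define
$$
B:=\{\beta\in\Hom(Q,J)\mid\beta(c)=q\}.
$$
This is a torsor under $\Hom(Q/\ZN c,J)\cong J^{8}$, on which $W$ acts by $w\beta=\beta\circ w^{-1}$. The element $t_{v}$ acts as translation by $r\mapsto(r\cdot v)q$. By unimodularity these translations form the subgroup $(\ZN q)^{8}\subset J^{8}$. Since $q$ is not torsion,
\begin{equation}\label{dense-base}
\text{every $W$-orbit in $B$ is Zariski dense.}
\end{equation}
For a root $r$, the {\it root divisor} $B_{r}:=\{\beta\mid\beta(r)=0\}$ is reduced and irreducible. It is a coset of a connected subgroup of codimension one.

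Extend $\beta\in B$ to a homomorphism $\Lambda\to\Pic(C)$ by $\beta(e_{9})=\CO_{C}(o)$. Then $\beta(e_{i})=\CO_{C}(p_{i})$ for smooth points $p_{i}$. Embed $C$ in the plane by $\beta(h)$, and blow up $p_{1},\dots,p_{9}$ in this order, always on the strict transform of $C$. We get a surface $Y_{\beta}$ with $\Pic(Y_{\beta})=\Lambda$, on which $C$ is anticanonical and restriction to $C$ is $\beta$. These surfaces form a smooth projective family
$$
\CY\longrightarrow B,\qquad\CC:=C\times B\subset\CY.
$$
We denote its generic fiber by $Y_{\eta}$.

\begin{lem}\label{fibers}
The following hold, also for geometric fibers over non-closed points.
\begin{enumerate}
\item[(1)] Every surface of type $(C,q)$ is isomorphic to $\Bl_{y}Y_{\beta}$ for some $\beta$ and some $y\notin C$.
\item[(2)] On $Y_{\beta}$ we have $|kC|=\{kC\}$ for $k\geq0$. An irreducible curve disjoint from $C$ is a $(-2)$-curve with class in $\ker\beta$.
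\item[(3)] If a root $r$ lies in $\ker\beta$, then $r$ or $-r$ is effective. Every effective divisor of this class is a sum of $(-2)$-curves.
\item[(4)] For $\beta$ very general in $B_{r}$, there is exactly one $(-2)$-curve on $Y_{\beta}$, of class $\pm r$. If $r,r'$ are orthogonal roots and $\beta$ is very general in a component of $B_{r}\cap B_{r'}$, there are exactly two, of classes $\pm r$ and $\pm r'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The surface $Y$ in the definition has $K_{Y}^{2}=0$ and $-K_{Y}$ nef. Hence it has no curve of square less than $-2$, and it dominates $\PB^{2}$ (see the proof of \cite[Proposition 2.2]{CD12}). The curve $C$ maps isomorphically to a cubic, and the nine centers are smooth points of its strict transforms. A translation of $C$ moves the last center to $o$.

(2) An irreducible curve $R\neq C$ with $R\cdot C=0$ is disjoint from $C$, so its class is in $\ker\beta$. No non-zero multiple of $c$ is in $\ker\beta$. This gives the first assertion. It also gives $R^{2}<0$, and adjunction shows that $R$ is a $(-2)$-curve.

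(3) Suppose that $-r$ is not effective. By Serre duality $H^{2}(r-C)=H^{2}(r)=0$. Thus $H^{1}(r)$ surjects onto $H^{1}(\CO_{C})\neq0$. As $\chi(r)=0$, the class $r$ is effective. By (2), a divisor of this class is $kC$ plus $(-2)$-curves, and applying $\beta$ gives $k=0$.

(4) Let $\rho$ be a root with $\beta(\rho)=0$ on a whole component of $B_{r}\cap B_{r'}$. Then $n\rho=kr+k'r'+lc$ for some integers with $n\neq0$. Applying $\beta$ gives $l=0$. The only roots in $\QN r+\QN r'$ are $\pm r$ and $\pm r'$, since their coordinates are in $\frac12\ZN$ and have squares summing to $1$. Now apply (2) and (3). The argument for $B_{r}$ is the same.
\end{proof}

\subsection{The action of the Weyl group}
For a prime divisor $D\subset B$, let $\CY_{D}$ be the restriction of $\CY$ to $\Spec\,\CO_{B,D}$. If $D$ is a root divisor, let $\CY^{\sharp}_{D}$ be the blow-up of $\CY_{D}$ along the unique $(-2)$-curve of its closed fiber. Otherwise put $\CY^{\sharp}_{D}:=\CY_{D}$. These are regular schemes.

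\begin{lem}\label{action}
The action of $W$ on $B$ lifts to an action on $\CY$ by birational maps $\varphi_{w}$, inducing the given action on $\Pic(Y_{\eta})=\Lambda$, such that:
\begin{enumerate}
\item[(1)] $\varphi_{s_{i}}$ is an isomorphism over $B\setminus B_{\alpha_{i}}$;
\item[(2)] $\varphi_{w}$ is an isomorphism between neighborhoods of $\CC$, and preserves $\CC$;
\item[(3)] $\varphi_{w}$ induces an isomorphism $\CY^{\sharp}_{D}\cong\CY^{\sharp}_{wD}$ for every $D$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\geq1$, the map $\varphi_{s_{i}}$ exchanges the order of two consecutive blow-ups. The quadratic transformation $\varphi_{s_{0}}$ has the same description. Indeed, the blow-up of $p_{1},p_{2}$ is a one-point blow-up of $\mathbf{F}_{0}$ or $\mathbf{F}_{2}$ with exceptional class $h-e_{1}-e_{2}$, and $s_{0}$ exchanges this class with $e_{3}$. If necessary, we translate $C$ afterwards to restore $p_{9}=o$.

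Take local coordinates $(x,y)$ in which $C=\{y=0\}$ and the two centers are $(\lambda,0)$ and $(\mu,0)$. Then $\lambda-\mu$ is a reduced equation of $B_{\alpha_{i}}$. The two orders of blowing up give the two small resolutions of the blow-up of the ideal $(y,(x-\lambda)(x-\mu))$. The latter has charts
$$
y=(x-\lambda)(x-\mu)y'\qquad\text{and}\qquad yy''=(x-\lambda)(x-\mu).
$$
The first is smooth and contains the strict transform of $C$, on which all later centers lie. The second is a family of threefold nodes. So $\varphi_{s_{i}}$ is an Atiyah flop over $B_{\alpha_{i}}$, away from $\CC$, and it becomes an isomorphism after the flopping curves on both sides are blown up. This proves (1)--(3) for the generators.

An automorphism of $Y_{\eta}$ over $\CN(B)$ which is trivial on $\Lambda$ descends to a projectivity fixing $p_{1},\dots,p_{9}$, so it is the identity. Hence the $\varphi_{s_{i}}$ define an action of $W$, and (2) and (3) follow by composition.
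\end{proof}

In particular, every $e\in\mathcal{E}=We_{9}$ is the class of a $(-1)$-curve $\Gamma_{e}\subset Y_{\eta}$.

\subsection{A conic bundle}\label{conic}
The class $f:=h-e_{1}$ defines a morphism $\CY\to\CP$ to a $\PB^{1}$-bundle over $B$. On $Y_{\eta}$ its singular fibers are $\Gamma_{e_{j}}+\Gamma_{f-e_{j}}$ for $2\leq j\leq9$. They lie over the sections $x_{j}\subset\CP$ given by the images of the $p_{j}$. Put
$$
a_{j}:=e_{j}-\tfrac12f\qquad(2\leq j\leq9).
$$
These vectors are pairwise orthogonal of square $-1$, and they give a basis of $(Q/\ZN c)\otimes\QN$. The roots orthogonal to $f$ are the $\pm a_{j}\pm a_{k}$ with $j\neq k$.

The conic bundle has degree two on $C$. Two smooth points of $C$ have the same image when they coincide or when their sum is in $|\beta(f)|$. Therefore, as divisors on $B$,
\begin{equation}\label{sections}
x_{j}\cap x_{k}=B_{a_{j}-a_{k}}+B_{a_{j}+a_{k}}.
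\end{equation}

%=====================================================================
\section{Invariant multisections}\label{multisections}

Throughout this section, $V_{\eta}\subset Y_{\eta}\setminus C$ is a non-empty finite $W$-invariant set of closed points. Let $\pi:\tB\to B$ be the normalization of $B$ in the product of their residue fields. The group $W$ acts on $\tB$, and there is an equivariant rational map $\sigma:\tB\dashrightarrow\CY$ over $B$. It is defined in codimension one.

\subsection{Nodal divisors}

\begin{lem}\label{etale}
The map $\pi$ is \'etale, and the closure of $V_{\eta}$ in $\CY$ is disjoint from $\CC$.
\end{lem}

\begin{proof}
Consider the branch locus of $\pi$, and the image in $B$ of the intersection of $\CC$ with the closure of $V_{\eta}$. Both are proper closed subsets. Both are $W$-invariant, the second by Lemma \ref{action}(2). By \eqref{dense-base} they are empty.
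\end{proof}

Thus, after a choice of origins, each connected component of $\tB$ is a commutative algebraic group and maps to $J^{8}$ by an isogeny. A prime divisor over $B_{r}$ is a coset of a connected subgroup of codimension one. Consequently, if $r$ and $r'$ are linearly independent modulo $c$, two prime divisors of the same component lying over $B_{r}$ and $B_{r'}$ must meet.

We call a prime divisor $P\subset\tB$ {\it nodal with root $r$} if it lies over $B_{r}$ and $\sigma$ sends its generic point to the $(-2)$-curve of the fiber.

\begin{lem}\label{orthogonal}
A connected component $\tB_{0}$ of $\tB$ cannot contain two nodal divisors with orthogonal roots.
\end{lem}

\begin{proof}
Suppose that $P$ and $P'$ are such divisors, with roots $r$ and $r'$. Choose the signs so that these classes are effective. Let $z$ be a very general point of a component of $P\cap P'$. By Lemma \ref{fibers}, the only irreducible curves of $Y_{\pi(z)}$ disjoint from $C$ are two disjoint $(-2)$-curves $R$ and $R'$. They are the only effective divisors of classes $r$ and $r'$.

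Let $\Phi\subset Y_{\pi(z)}$ be the fiber over $z$ of the closure of the graph of $\sigma$. It is connected by Zariski's main theorem, and it misses $C$ by Lemma \ref{etale}. So it is a point, or one of $R$ and $R'$. On the other hand, lying on an effective divisor of a given class is a closed condition on $\CY$. Approaching $z$ along $P$ and along $P'$, we see that $\Phi$ meets both $R$ and $R'$. This is a contradiction.
\end{proof}

\subsection{The bilinear relation}
Let $P\subset\tB$ be a prime divisor over $D\subset B$. By properness, $\sigma$ extends to a morphism $\sigma_{P}:\Spec\,\CO_{\tB,P}\to\CY^{\sharp}_{D}$. For $e\in\mathcal{E}$, let $\Gamma_{e,D}$ be the closure of $\Gamma_{e}$ in $\CY^{\sharp}_{D}$. The modules $\sigma_{P}^{*}\CO(\Gamma_{e,D})$ are lattices in the fibers of $\CO(\Gamma_{e})$ at the points of $V_{\eta}$. By Lemma \ref{action}(3), this collection of lattices is $W$-equivariant.

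The last exceptional divisor of $\CY$ contains no $(-2)$-curve of a fiber. Hence for $e=e_{9}$ these lattices are the stalks of the pull-back under $\sigma$ of the line bundle of that divisor. By equivariance, for every $e\in\mathcal{E}$ they are the codimension one stalks of a line bundle $\tau_{e}$ on the smooth scheme $\tB$, and
\begin{equation}\label{equivariance}
\tau_{we}\cong w_{*}\tau_{e}.
\end{equation}
On a component whose generic point is not mapped to $\Gamma_{e}$, the canonical section of $\CO(\Gamma_{e})$ gives a non-zero section of $\tau_{e}$. We denote its divisor by $T_{e}$.

Let $x:\tB\dashrightarrow\CP$ be the composition of $\sigma$ with the conic bundle.

\begin{lem}\label{bilinear}
For $2\leq j\leq9$ we have
$$
x^{*}\CO(x_{j})\cong\tau_{e_{j}}\otimes\tau_{f-e_{j}}\otimes\CO(M_{j}).
$$
Here $M_{j}$ is an effective divisor whose components are exactly the nodal divisors with a root of the form $a_{j}\pm a_{k}$. On a component not mapped into $x_{j}$, we have the equality of divisors $x^{*}x_{j}=T_{e_{j}}+T_{f-e_{j}}+M_{j}$.
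\end{lem}

\begin{proof}
The inverse image of $x_{j}$ in $\CY$ contains no fiber of $\CY\to B$. Hence its inverse image in $\CY^{\sharp}_{D}$ is
$$
\Gamma_{e_{j},D}+\Gamma_{f-e_{j},D}+nG.
$$
The last term occurs only for a root divisor $D$. In that case $G$ is the exceptional divisor over the $(-2)$-curve $R$, and $n\geq0$ is positive exactly when $R$ lies over $x_{j}$.

Now $R$ is contracted by the conic bundle exactly when its class is $\pm a_{k}\pm a_{l}$. It then has negative intersection with $e_{k}$ or $f-e_{k}$, so it lies over $x_{k}$, and likewise over $x_{l}$. By \eqref{sections} it lies over no other $x_{j}$. Finally, $\sigma_{P}$ meets $G$ exactly when $P$ is nodal. Pulling back by the $\sigma_{P}$ proves the lemma.
\end{proof}

\subsection{Smooth cubics}

\begin{prop}\label{smooth-case}
If $C$ is smooth, then no set $V_{\eta}$ as above exists.
\end{prop}

\begin{proof}
Fix a component $\tB_{0}$. Let $\tB_{1}$ be the union of its images under the translations $t_{v}$, and let $\nu>0$ be the degree of $\tB_{1}$ over $B$. We take norms from $\tB_{1}$ to $B$. The $t_{v}$ act transitively on $\mathcal{E}$ and trivially on numerical classes on $B$. By \eqref{equivariance}, the numerical class of the norm of $\tau_{e}$ is therefore independent of $e$. Write
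$$
\pi_{*}(M_{j}|_{\tB_{1}})=\sum_{k\neq j}\big(\mu^{+}_{j,k}B_{a_{j}+a_{k}}+\mu^{-}_{j,k}B_{a_{j}-a_{k}}\big),\qquad\mu_{j,k}:=\mu^{+}_{j,k}+\mu^{-}_{j,k}.
$$
By Lemma \ref{bilinear}, $\mu_{j,k}>0$ if and only if $\tB_{1}$ contains a nodal divisor with root $a_{j}+a_{k}$ or $a_{j}-a_{k}$. This condition is symmetric in $j$ and $k$.

The line bundle $\CO(x_{j}-x_{k})$ is pulled back from $B$. Restricting it to a third section $x_{l}$ and using \eqref{sections}, we see that it comes from
$$
B_{a_{j}+a_{l}}+B_{a_{j}-a_{l}}-B_{a_{k}+a_{l}}-B_{a_{k}-a_{l}}.
$$
Fix $\beta_{0}\in B$. For $v\in Q$, consider the map $J\to B$ sending $t$ to the homomorphism $r\mapsto\beta_{0}(r)+(r\cdot v)t$. The pull-back of $\CO(B_{r})$ has degree $(r\cdot v)^{2}$. Put $y_{j}:=a_{j}\cdot v$. Then the displayed divisor has degree $2y_{j}^{2}-2y_{k}^{2}$. Taking norms and degrees in Lemma \ref{bilinear}, we find that
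\begin{equation}\label{quadratic}
2\nu y_{j}^{2}-\sum_{k\neq j}\big(\mu^{+}_{j,k}(y_{j}+y_{k})^{2}+\mu^{-}_{j,k}(y_{j}-y_{k})^{2}\big)
\end{equation}
does not depend on $j$. As $v$ varies, $(y_{2},\dots,y_{9})$ runs through a lattice of rank eight, so this is an identity of polynomials.

Comparing the coefficients of $y_{i}^{2}$ in \eqref{quadratic} gives
$$
2\nu-\sum_{k\neq i}\mu_{i,k}=-\mu_{j,i}\qquad\text{for all }j\neq i.
$$
If $\mu_{j,i}=0$ for one $j$, the same holds for every $j$. Then all $\mu_{i,k}$ vanish too, and $\nu=0$, which is false. So all $\mu_{j,i}$ are positive. In particular, $\tB_{1}$ contains nodal divisors with roots $a_{2}\pm a_{3}$ and $a_{4}\pm a_{5}$, for some choice of signs. Move each of them into $\tB_{0}$ by a translation. Their roots change only by multiples of $c$, so they remain orthogonal. This contradicts Lemma \ref{orthogonal}.
\end{proof}

\subsection{Singular cubics}
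When $C$ is singular, $B$ is affine and there are no degrees to compare. The following weaker statement is enough.

\begin{prop}\label{singular-case}
If $C$ is singular, the closure of $V_{\eta}$ contains a point $y\in Y_{\beta}$ such that $\Bl_{y}Y_{\beta}$ has a type $(C',q')$ with $C'$ smooth.
\end{prop}

\begin{proof}
{\bf Step 1: Some $T_{e}$ is defined and non-zero on some component.}
Let $x_{\infty}\subset\CP$ be the image of the singular point of $C$. The conic through this point meets $C$ nowhere else, so $x_{\infty}$ is disjoint from all $x_{j}$. On $Y_{\eta}$, the members of $|h-e_{1}|$ and $|h-e_{2}|$ through the singular point meet only there. So, replacing a component $\tB_{0}$ by $s_{1}\tB_{0}$ if necessary, we may assume that $x$ does not map $\tB_{0}$ into $x_{\infty}$.

Both $B$ and $\tB_{0}$ are tori or affine spaces. Thus $\CP\setminus x_{\infty}\cong B\times\mathbb{A}^{1}$, the $x_{j}$ become regular functions, and $x=F/G$ with $F,G$ coprime in $\CO(\tB_{0})$ and $G\neq0$. Put $F_{j}:=F-x_{j}G$ and $I:=\{j\mid F_{j}\neq0\}$. The set $I$ has at least seven elements. Suppose that the claim fails. Then by Lemma \ref{bilinear} the divisor of $F_{j}$ on $\tB_{0}$ is $M_{j}$, for every $j\in I$.

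We first show that these divisors are zero. Otherwise some $F_{j}$ with $j\in I$ vanishes on a nodal divisor $P$ with root $a_{j}+\varepsilon a_{i}$, where $\varepsilon=\pm1$. Take $k\in I\setminus\{i,j\}$ and $\delta=\pm1$. By \eqref{sections}, $F_{k}=F_{j}$ over $B_{a_{k}+\delta a_{j}}$. So $F_{k}$ vanishes on the non-empty codimension two set $P\cap\pi^{-1}(B_{a_{k}+\delta a_{j}})$. A component of this set lies in a component of $M_{k}$. The root of the latter is in the span of $a_{j}+\varepsilon a_{i}$ and $a_{k}+\delta a_{j}$, so up to sign it is
$$
a_{k}+\delta a_{j}\qquad\text{or}\qquad a_{k}-\delta\varepsilon a_{i}.
$$
The same alternative cannot occur for both values of $\delta$, by Lemma \ref{orthogonal}. Hence $\tB_{0}$ has nodal divisors with roots of both forms $a_{k}\pm a_{j}$ and $a_{k}\pm a_{i}$. This also applies to another index $k'\in I\setminus\{i,j,k\}$. But $a_{k}\pm a_{j}$ is orthogonal to $a_{k'}\pm a_{i}$, contradicting Lemma \ref{orthogonal}.

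So the $F_{j}$ with $j\in I$ are units. For distinct $j,k\in I$, the unit $F_{j}/F_{k}$ is a constant times a character; in the additive case it is constant. It equals $1$ over $B_{a_{j}+a_{k}}$ and $B_{a_{j}-a_{k}}$, hence on cosets of two subgroups which generate $\tB_{0}$. Therefore $F_{j}=F_{k}$, which means $(x_{j}-x_{k})G=0$. This is absurd, and the claim follows.

{\bf Step 2: Pass to a nearby cubic.}
By equivariance, we may assume that $T_{e_{9}}$ is defined and non-zero on a component $\tB_{0}$. Let $z_{0}$ be a point of its support at which $\sigma$ is defined.

Let $S_{\beta}$ be the blow-up of $p_{1},\dots,p_{8}$. It is a weak del Pezzo surface of degree one. Its anticanonical pencil contains $C$ and has a single base point $b$. Since $\CO_{C}(b-p_{9})=q$, we have $b\neq p_{9}$. For $z$ near $z_{0}$, let $y(z)\in S_{\pi(z)}$ be the image of $\sigma(z)$, and let $C_{z}$ be the member of the pencil through $y(z)$. Then $y(z_{0})=p_{9}$ and $C_{z_{0}}=C$. For general $z$ we have $y(z)\notin C$, so $C_{z}\neq C$.

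The discriminants of these pencils form a relative divisor of degree twelve in a $\PB^{1}$-bundle over $B$. Its multiplicity at $[C]$ is the same for every $\beta$: it is $1$ if $C$ is nodal and $2$ if $C$ is cuspidal. So the rest of this divisor is disjoint from the section $[C]$. It follows that $C_{z}$ is smooth for general $z$.

The line bundle $q_{z}:=\CO_{C_{z}}(b-y(z))$ specializes to $q$ at $z_{0}$. By semicontinuity it is non-torsion for very general $z$. For such $z$ we also have $p_{9}\notin C_{z}$, since $C\cap C_{z}=\{b\}$. The blow-up of $Y_{\pi(z)}$ at $\sigma(z)$ is the blow-up of $S_{\pi(z)}$ at the two distinct points $y(z)$ and $p_{9}$. Hence it has type $(C_{z},q_{z})$.
\end{proof}

%=====================================================================
\section{Countably many phantoms in special position}\label{proofs}

\subsection{Proof of Theorem \ref{mainthm}}
By Lemma \ref{contract} and Lemma \ref{echo-lemma}, the theorem is a consequence of the following.

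\begin{prop}\label{type-dense}
Every surface $X$ of type $(C,q)$ is Cremona dense.
\end{prop}

\begin{proof}
Let $\Sigma\subset\CY\setminus\CC$ be the set of points $y\in Y_{\beta}$ with $\Bl_{y}Y_{\beta}\cong X$, and let $V$ be its closure in $\CY$. It is non-empty by Lemma \ref{fibers}(1). By Lemma \ref{deform}, applied to the blow-up of $\CY\times_{B}\CY$ along the diagonal,
\begin{equation}\label{limit}
X\rightsquigarrow\Bl_{y}Y_{\beta}\qquad\text{for every }y\in V\cap Y_{\beta}.
\end{equation}

Over $B\setminus B_{\alpha_{i}}$, the map $\varphi_{s_{i}}$ preserves $\Sigma$, and $s_{i}$ fixes $B_{\alpha_{i}}$ pointwise. So the image of $\Sigma$ in $B$ is $W$-invariant, and hence dense by \eqref{dense-base}. The generic fiber $V_{\eta}$ is therefore a non-empty $W$-invariant closed subset of $Y_{\eta}$. None of its components lies in $C$. If it had dimension one, the sum of its curve components would have a $W$-invariant class, that is, a multiple of $c$. This is impossible by Lemma \ref{fibers}(2). Thus either $V=\CY$, or $V_{\eta}$ is a finite set as in Section \ref{multisections}.

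Suppose first that $C$ is smooth. By Proposition \ref{smooth-case} we have $V=\CY$. So $X\rightsquigarrow X'$ for every $X'$ of type $(C,q)$. Now let $u\in\Conf$ be very general. The cubic through the first nine points shows that $X_{u}$ has a type $(C',q')$ with $C'$ smooth. By Lemma \ref{two-types}, choose $X'$ of both types $(C,q)$ and $(C',q')$. Applying what we have just shown to each type, we get
$$
X\rightsquigarrow X'\rightsquigarrow X_{u}.
$$
So the closure of $\Omega(X)$ contains every very general $u$, and $X$ is Cremona dense.

Suppose now that $C$ is singular. By \eqref{limit}, we have $X\rightsquigarrow X'$ for some $X'$ having a type with a smooth curve. Indeed, this follows from Lemma \ref{two-types} if $V=\CY$, and from Proposition \ref{singular-case} otherwise. By the first case $X'$ is Cremona dense, and hence so is $X$.
\end{proof}

\subsection{Proof of Theorems \ref{open-thm} and \ref{dense-thm}}
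The condition that one given normal bundle be non-torsion is not Zariski open. We therefore use many genus one curves at once.

\begin{prop}\label{some-curve}
There is a non-empty Zariski open set $U\subset\Conf$ such that, for every $u\in U$, the surface $X_{u}$ contains a smooth genus one curve of square zero with non-torsion normal bundle.
\end{prop}

\begin{proof}
Choose $21$ of the $36$ classes $e=H-E_{i}-E_{j}$ with $1\leq i<j\leq9$. A quadratic transformation takes such a class to an exceptional class $E_{k}$, and $-K+E_{k}$ is the class of the cubic through the other nine points. Hence, over a non-empty open set $T\subset\Conf$, each system $|-K+e|$ consists of one smooth genus one curve $C_{e}$ of square zero. Its normal bundle $q_{e}$ is non-torsion for very general $u$.

Fix general points $p_{1},\dots,p_{9}$, with blow-up $Y$, and let $p_{10}$ vary. Then $C_{e}$ is the member through $p_{10}$ of the pencil $|-K_{Y}+e|$. This is the pull-back of the anticanonical pencil of a general del Pezzo surface of degree one, so it is not isotrivial. Thus $j(C_{e})$ is a non-constant function of $p_{10}$ which is constant on the members of this pencil. For $e\neq e'$ the general members of the two pencils are irreducible curves of different classes. It follows that $j(C_{e})$ and $j(C_{e'})$ are algebraically independent. In particular, the $21$ Jacobians are pairwise non-isogenous over the algebraic closure of $\CN(T)$.

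Let $\mathcal{J}\to T$ be the fibered product of these Jacobians, and let $M$ be the image of the section $(q_{e})_{e}$. An abelian subvariety of a product of pairwise non-isogenous elliptic curves is a subproduct. As no $q_{e}$ is generically torsion, the multiples of $M$ are dense in $\mathcal{J}$. But $\dim M=20<21$. By Theorem \ref{RMM}, the points of $T$ at which all $q_{e}$ are torsion lie in a proper closed subset. Let $U$ be its complement in $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense-thm}]
If $K_{X}^{2}=-1$, a curve of square zero is not anticanonical. So the condition is sufficient by Lemma \ref{contract} and Proposition \ref{type-dense}. Conversely, if $X$ is Cremona dense, then $\Omega(X)$ meets the set $U$ of Proposition \ref{some-curve}, and $X$ contains the required curve. These two implications also show that
$$
\CU=\{u\in\Conf\mid\Omega(X_{u})\cap U\neq\emptyset\}.
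$$
This set contains $U$, and it is open by Lemma \ref{deform}(1).
\end{proof}

Theorem \ref{open-thm} follows, since a Cremona dense surface has all echoes.

%=====================================================================
\section{Applications}\label{applications}

We will use Proposition \ref{type-dense} in the following form. Ten distinct points lie in $\CU$ if nine of them, $p_{1},\dots,p_{9}$, are smooth points of an integral cubic $C$ which misses the tenth, and
$$
q=\CO_{C}(3H-p_{1}-\dots-p_{9})
$$
is not torsion.

\subsection{Proof of Theorem \ref{large-thm}}
We first treat sets which contain a curve.

\begin{prop}\label{curve-prop}
Let $\Gamma\subset\PB^{2}$ be an irreducible curve, and let $Z$ be a finite set. Suppose that $\Gamma\cup Z$ is not contained in a cubic. If $\Gamma$ is a line, suppose also that $Z\setminus\Gamma$ is not the vertex set of a complete quadrilateral. Then some ten points of $\Gamma\cup Z$ form a configuration in $\CU$.
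\end{prop}

\begin{proof}
It suffices to find a smooth cubic $C\neq\Gamma$ and nine points of $C\cap(\Gamma\cup Z)$ with $q$ non-torsion. The tenth point can then be taken in $\Gamma\setminus C$.

On a very general cubic through two given points $z,z'$, the class $z-z'$ is non-torsion. On a very general cubic through three given non-collinear points, so is $H-z_{1}-z_{2}-z_{3}$. Indeed, it is enough to have one smooth example, and $\mathrm{PGL}_{3}$ is transitive on such pairs and triples. In each case below, a very general $C$ is smooth and transverse to $\Gamma$ by Bertini's theorem.

(1) Let $\deg\Gamma\geq4$. Take $C$ very general through two smooth points $z,z'$ of $\Gamma$, and choose eight further points of $C\cap\Gamma$. Adding $z$ or $z'$ gives two classes $q$ which differ by $z-z'$. One of them is non-torsion.

(2) Let $\deg\Gamma=3$. Take $C$ very general through a point $z\in Z\setminus\Gamma$ and a smooth point $z'\in\Gamma$. Use $z$ and the eight points of $C\cap\Gamma$ other than $z'$. Then $q=z'-z$.

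(3) Let $\deg\Gamma=2$. Then $Z\setminus\Gamma$ contains non-collinear points $z_{1},z_{2},z_{3}$. Take $C$ very general through them, and add the six points of $C\cap\Gamma$. Then $q=H-z_{1}-z_{2}-z_{3}$.

(4) Let $\Gamma$ be a line. Then $Z\setminus\Gamma$ lies on no conic, so it contains six points $z_{1},\dots,z_{6}$ which lie on no conic. We claim that they can be chosen not to be the vertices of a complete quadrilateral. If they are such vertices, there is a seventh point $z\in Z\setminus\Gamma$. Evaluation of quadratic forms at $z$ is a linear combination of the evaluations at the $z_{i}$. At least three coefficients are non-zero, since any three points impose independent conditions on conics. Replacing any corresponding $z_{i}$ by $z$ again gives six points on no conic. If these are the vertices of a quadrilateral, then $z$ is the intersection of the two diagonals of the original quadrilateral which miss $z_{i}$. The three diagonals are not concurrent, so this happens for at most two indices $i$. This proves the claim.

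Let $S$ be the blow-up of these six points. It is a weak del Pezzo surface of degree three. Its $(-2)$-curves are the strict transforms of the lines through three of the points. Take a very general $C\in|-K_{S}|$, and add the three points of $C\cap\Gamma$. Then $q$ is the restriction of $r:=2H-E_{1}-\dots-E_{6}$.

Suppose that $q$ is torsion. Then a fixed positive multiple of $r$ is trivial on all smooth anticanonical curves. The cubic model of $S$ contains finitely many lines. Hence each member of a general pencil in $|-K_{S}|$ is the sum of one integral curve and some $(-2)$-curves. On the blow-up of the base points of this pencil, our multiple of $r$ is linearly equivalent to a vertical divisor. So $r$ is a rational combination of $K_{S}$ and $(-2)$-curves. Since $r\cdot K_{S}=0$, the coefficient of $K_{S}$ is zero. Thus the three-point lines $\ell$ carry rational weights $\lambda_{\ell}$ such that
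$$
\sum_{\ell\ni z_{i}}\lambda_{\ell}=1\qquad(1\leq i\leq6).
$$
Any two of these lines share one of the $z_{i}$, because the points are not on a conic. No three are concurrent, as that would need seven points. So there are at most four lines, and four would form a complete quadrilateral. Two or fewer do not cover the six points. Three form a triangle with one further point on each side. These further points force all weights to be $1$, and the equation then fails at the vertices. Hence $q$ is not torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large-thm}]
The implication (1)$\Rightarrow$(2) follows from Lemma \ref{necessary}, and (2)$\Rightarrow$(3) is the case $m=2$. For (3)$\Rightarrow$(4), use a double cubic, or a double line together with the four sides of the quadrilateral.

It remains to prove (4)$\Rightarrow$(1). By Theorem \ref{dense-thm}, the complement of $\CU$ in $(\PB^{2})^{10}$ is the common zero set of some forms of multidegree $(d,\dots,d)$. Put $N:=d^{2}+1$. Let $\overline{Z}\subset\PB^{2}$ be the common zero set of all forms of degree $d$ vanishing on $Z$. By B\'ezout's theorem, a finite set cut out by forms of degree $d$ has at most $d^{2}$ points. Hence $\overline{Z}$ contains an irreducible curve $\Gamma$. By (4), Proposition \ref{curve-prop} applies, and so $\overline{Z}^{10}$ meets $\CU$.

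A form of multidegree $(d,\dots,d)$ which vanishes on $Z^{10}$ also vanishes on $\overline{Z}^{10}$, as one sees one variable at a time. Therefore $Z^{10}$ meets $\CU$. Thus $X$ is a blow-up of a Cremona dense surface, and it has all echoes.
\end{proof}

\subsection{Explicit examples}

\begin{ex}\label{cusp-example}
Let $t_{1},\dots,t_{9}$ be distinct complex numbers with non-zero sum. On the cuspidal cubic $y=x^{3}$, the points $(t_{i},t_{i}^{3})$ give $q=-\sum t_{i}\in\mathbb{G}_{a}$, which is not torsion. Together with any point off the cubic, they form a configuration in $\CU$. The example in the introduction is of this kind. Its points $(-1,-1)$, $(0,0)$, $(1,1)$ and $(2,2)$ are collinear.
\end{ex}

The next statement concerns the surfaces of \cite[Conjecture 4.11]{KKL+26}. One phantom on each of them is known from \cite{Kra24,KKL+26,HLSZ26}. An infinite family for $n=2$ was announced in \cite[\S7]{MXY26}.

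\begin{cor}
For every $n\geq0$, the blow-up of $\mathbf{F}_{n}$ at $6+\max\{3,n\}$ general points has infinitely many pairwise non-equivalent universal phantoms.
\end{cor}

\begin{proof}
For $n\leq1$ this is Theorem \ref{open-thm}. Let $n\geq2$. Elementary transformations at $n+1$ of the points turn the negative section into a section of square $1$ on $\mathbf{F}_{1}$, that is, into a line in $\PB^{2}$. So the surface is the blow-up of $n+1$ collinear points and of six further points (seven if $n=2$). The construction is reversible, so this configuration is general of its kind. The ten-point configurations whose first three, respectively four, points are collinear form an irreducible family. It meets the open set $\CU$ by Example \ref{cusp-example}. Hence the surface dominates a Cremona dense one.
\end{proof}

The nine points may also be taken to be a Halphen set of any index greater than one.

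\begin{cor}
Let $Y$ be any rational surface with $K_{Y}^{2}=0$, $-K_{Y}$ nef and $h^{0}(-K_{Y})=1$. Then the blow-up of $Y$ at a general point has all echoes.
\end{cor}

\begin{proof}
Write $Y=\Bl_{x}S$. Then $S$ is a weak del Pezzo surface of degree one, and $x$ is not the base point $b$ of $|-K_{S}|$. A very general point $y$ lies on a smooth member $C\not\ni x$ of this pencil, and $\CO_{C}(b-y)$ is non-torsion. So $\Bl_{y}Y$ is Cremona dense by Proposition \ref{type-dense}. By Lemma \ref{deform}(1), applied to $\CU$, this is an open condition on $y$.
\end{proof}

%=====================================================================
\section{Final remarks}\label{final}

Theorem \ref{large-thm} is false with $N=10$.

\begin{ex}\label{nonic}
Let $z_{1}z_{2}z_{3}$ be a triangle inscribed in a smooth conic $\Gamma$, and let $\ell_{1},\ell_{2}$ be general lines. Let $Z$ consist of the following ten points:
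\begin{itemize}
\item the three vertices and the point $\ell_{1}\cap\ell_{2}$;
\item one point of $\ell_{1}\cap\Gamma$, and the intersections of $\ell_{1}$ with $z_{1}z_{3}$ and $z_{2}z_{3}$;
\item both points of $\ell_{2}\cap\Gamma$, and the intersection of $\ell_{2}$ with $z_{1}z_{2}$.
\end{itemize}
By B\'ezout's theorem, a sextic singular along $Z$ contains $\ell_{1}$ and $\ell_{2}$, and the residual quartic contains $\Gamma$. The remaining conic passes through three points on each side of the triangle, which is impossible. So condition (3) of Theorem \ref{large-thm} holds.

On the other hand, $2\ell_{1}+2\ell_{2}+\Gamma$ plus the three sides is a curve of degree nine with multiplicity at least three along $Z$. So $-3K_{X}$ is effective on $X=\Bl_{Z}\PB^{2}$. By Lemma \ref{necessary}, no $\mathbb{A}_{a}$ is exceptional for any presentation of $X$ as a ten-point blow-up.
\end{ex}

Condition (2) of Theorem \ref{large-thm} is necessary for any number of points. The optimal form of our results would be a positive answer to the following question, which we have not been able to settle.

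\begin{quest}
Let $X$ be the blow-up of a finite set of distinct points of $\PB^{2}$, and suppose that $|-mK_{X}|=\emptyset$ for all $m>0$. Does $X$ have all echoes?
\end{quest}

A counterexample would have fewer than $N$ points, and all of its ten-point subsets would lie in the proper closed set $\Conf\setminus\CU$. Moreover, every integral curve of arithmetic genus one and square zero on it would have torsion normal bundle. Finally, Lemma \ref{necessary} concerns only the collections $\mathbb{A}_{a}$. We do not claim that a surface without all echoes has no phantoms of another kind.

%=====================================================================
\end{document}
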